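\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pp}[1]{\underset{#1}{+}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Pollard's Theorem for Systems of Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Attach a finite set $A_{uv}$ to each edge of a connected graph, and count the solutions, up to translation, of the system $x_v-x_u\in A_{uv}$. For a triangle, the maximum is given by Pollard's Theorem. We prove the corresponding sharp inequality for arbitrary graphs. Over the integers, for sets of prescribed odd sizes, centered intervals always give the most solutions. The same bound holds in every abelian group, and every finite group, with no nontrivial subgroup of order less than the odd prime $p$, provided $|A_e|\leq p$ for all $e$ and the cycles $C$ with $\sum_{e\in C}(|A_e|-1)\leq 2p-2$ generate all cycles. The constant $2p-2$ is optimal. We also prove sharp versions for $t$-representable partial solutions and for large subsets of $p$-groups, an inverse theorem for complete graphs, and an inequality of Brascamp--Lieb--Luttinger type on compact connected abelian groups.
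\end{abstract}

\maketitle

\section{Introduction}

For finite subsets $A$ and $B$ of an abelian group, write $r_{A,B}(c)$ for the number of pairs $(a,b)\in A\times B$ with $a+b=c$, and put
$$A\pp{i}B=\{c\mid r_{A,B}(c)\geq i\}.$$
Throughout, $p$ is an odd prime and $C_p=\Z/p\Z$. The basic inequality for these sets is due to Pollard \cite{Pollard}.

\begin{theirtheorem}[Pollard's Theorem]\label{pollard}
If $A,\,B\subseteq C_p$ both have at least $t\geq 1$ elements, then
$$\sum_{i=1}^{t}|A\pp{i}B|\geq t\cdot\min\{p,\,|A|+|B|-t\}.$$
\end{theirtheorem}

Versions for general abelian groups were found by Green and Ruzsa \cite{GR}, by Hamidoune and Serra \cite{HS}, and by Grynkiewicz \cite{Gr}, whose Kneser-type theorem was recently sharpened in \cite{GrW}. One of the main uses of such results is counting: Theorem \ref{pollard} amounts to saying that, among sets of given sizes, intervals maximize the number of solutions of $a+b=c$ in $A\times B\times C$. Lev \cite{Lev} proved this for equations of any length, strengthening a theorem of Gabriel, Hardy and Littlewood for the integers \cite[Chapter X]{HLP}. We quote the case of odd sizes.

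\begin{theirtheorem}\label{lev}
Among subsets $A_1,\ldots,A_k\subseteq C_p$ with $|A_i|=2h_i+1$, the intervals $[-h_i,h_i]$ maximize the number of solutions of $a_1+\ldots+a_k=0$ with $a_i\in A_i$.
\end{theirtheorem}

All of these results concern one equation. On the real line, the passage from one equation to a system is the passage from Riesz's rearrangement inequality to that of Brascamp, Lieb and Luttinger \cite{BLL}. Their proof slides intervals continuously and uses convexity, and neither tool is available in a finite group. Here we make this passage, by an algebraic argument, for systems of differences.

Let $\Gamma$ be a connected simple graph with vertex set $V=\{0,\ldots,n\}$ and edge set $E$. We write edges as $e=uv$ with $u<v$. Given finite, nonempty subsets $A_e$ of a group $G$, set
$$\Omega=\{x\in G^V\mid x_0=1\mbox{ and }x_vx_u^{-1}\in A_{uv}\mbox{ for all }uv\in E\}.$$
In additive notation, the constraints read $x_v-x_u\in A_{uv}$. The condition on $x_0$ only removes translations. The triangle corresponds to Theorem \ref{pollard}, and a cycle to Theorem \ref{lev}.

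We regard $d_e=|A_e|-1$ as the \emph{length} of $e$. For any $d\in\Z^E$, the length of a walk is the sum of the lengths of its edges, and we call $d$ \emph{even} if every cycle has even length. This is the case, for instance, when all $|A_e|$ are odd. The model system is the one in $\Z$ with the centered progressions
$$D_e=\{-d_e,\,-d_e+2,\ldots,\,d_e\},$$
where $D_e=\emptyset$ if $d_e<0$. We denote its solution set by $L(d)$.

Our upper bound is a number $N(d)$ defined by recursion. Let $d^{(t)}$ be obtained from $d$ by subtracting $t$ on every edge at the last vertex $n$. Put $N(d)=0$ if some $d_e$ is negative, and $N(d)=1$ if $n=0$. In all other cases, let $\rho$ be the shortest path distance defined by $d$, viewed as a length function on the complete graph on $V$, let $\rho_k$ be its restriction to $\{0,\ldots,k\}$, and put
\be\label{recursion} N(d)=N(\rho^{(1)})+N(\rho_{n-1}).\ee
The recursion ends because each step lowers $n$, lowers the sum of all distances, or produces a negative length. We will see that $N(d)$ does not depend on the numbering of $V$, and that
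$$N(d)=|L(d)|\quad\mbox{whenever $d$ is even.}$$

A cycle $C$, with a chosen direction, has a signed incidence vector $\chi_C\in\{0,\pm1\}^E$. A family of cycles \emph{generates} if every $\chi_C$ is an integer combination of the vectors of that family. We say $d$ is \emph{$p$-short} if $0\leq d_e\leq p-1$ for all $e$ and the cycles of length at most $2p-2$ generate.

Finally, let $\GG_p$ be the class of groups in which every nontrivial finitely generated subgroup has a quotient of prime order at least $p$. It contains all abelian groups with no nontrivial subgroup of order less than $p$, and also all such finite groups, since groups of odd order are solvable \cite{FT}. Free groups and torsion-free nilpotent groups lie in $\GG_p$ for every $p$.

Our main result is the following.

\begin{theorem}\label{thm-main}
Let $G\in\GG_p$, let $A_e\subseteq G$ be finite and nonempty for $e\in E$, and let $d_e=|A_e|-1$. If $d$ is $p$-short, then
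\be\label{main-bound}|\Omega|\leq N(d).\ee
If $d$ is also even, then equality holds for $A_e=\{g^j\mid j\in D_e\}$, where $g$ is any non-identity element of $G$.
\end{theorem}

For $G=\Z$, we may take $p$ as large as we like, and the hypothesis on $d$ disappears. This gives an exact discrete Brascamp--Lieb--Luttinger inequality for every graph, which appears to be new already in this case. The next two examples show what the hypothesis means in $C_p$.

\medskip

\emph{Example 1:} Suppose all the sets have size $k$. Triangles generate in a complete graph and in a plane triangulation, so Theorem \ref{thm-main} applies to these for $k\leq (2p+1)/3$. Squares generate in grids, hypercubes and complete bipartite graphs, so there it applies for $k\leq (p+1)/2$. Neither range depends on the number of variables. For the complete graph and $k=2h+1$, the bound is $(h+1)^{n+1}-h^{n+1}$. For a single triangle with sets of sizes $a$, $b$ and $c$ whose lengths satisfy the triangle inequalities, (\ref{recursion}) gives
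\be\label{triangle} N(d)=\sum_{i=0}^{\min\{a,b\}-1}\min\{c,\,a+b-1-2i\}=ab-\left\lfloor\frac{(a+b-c)^2}{4}\right\rfloor,\ee
which is the counting form of Pollard's bound.

\medskip

\emph{Example 2:} Let $\Gamma$ be complete with $n\geq 2$, and let every $A_e$ be $[-h,h]\subseteq C_p$, where $2h<p\leq 3h$. Thus the triangles have length at least $2p$. The $N(d)$ integer solutions remain distinct modulo $p$. Writing $p=j_1+j_2+j_3$ with $0\leq j_i\leq h$, we obtain the further solution $(0,\,j_1,\,-j_3,\,0,\ldots,0)$, which does not lift to $\Z$ because $j_1+j_3>h$. So in this family, (\ref{main-bound}) fails as soon as $d$ ceases to be $p$-short.

\medskip

Sets with more than $p$ elements can contain cosets, and then a subgroup must enter the bound, as it does in Kneser's Theorem. For $p$-groups, we obtain the following.

\begin{theorem}\label{thm-pgroup}
Let $G$ be a finite $p$-group, let $m$ be a power of $p$, and let $d$ be $p$-short. If $1\leq |A_e|\leq m(d_e+1)$ for all $e$, then $|\Omega|\leq m^nN(d)$. This is attained whenever $d$ is even and $m<|G|$.
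\end{theorem}

There is also a statement about $t$-representability. Let $\Omega_i$ be the set of those $(x_0,\ldots,x_{n-1})$ that extend to an element of $\Omega$ in at least $i$ ways. For $|A|+|B|-t\leq p$, Pollard's bound can be written as $\sum_{i>t}|A\pp{i}B|\leq(|A|-t)(|B|-t)$, and it is in this form that it extends.

\begin{theorem}\label{thm-t}
Let $G=C_p$, let $n\geq1$ and $t\geq 0$, and suppose $\Gamma-n$ is connected. If the lengths $d_e=|A_e|-1$ are $p$-short, then
\be\label{t-bound}\sum_{i>t}|\Omega_i|\leq N(d^{(t)}).\ee
If $d$ is also even, then the sets $A_e=D_e \pmod p$ give equality for all $t$.
\end{theorem}

From this we deduce an inverse theorem.

\begin{corollary}\label{cor-inverse}
Let $G=C_p$, let $\Gamma$ be complete with $n\geq 2$, and let $d_e=|A_e|-1$. Suppose every triangle has even length at most $2p-4$ and satisfies the strict triangle inequalities. Then $|\Omega|=N(d)$ if and only if there are $c_0,\ldots,c_n\in C_p$ and $g\in C_p\setminus\{0\}$ with
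$$A_{uv}=c_v-c_u+g\cdot D_{uv}\quad\mbox{for all }u<v.$$
\end{corollary}

Letting $p$ tend to infinity gives a rearrangement inequality. For a nonnegative function $f$ on a probability space, let $f^*$ be the function on $\T=\mathbb{R}/\Z$ that has the same distribution, is even, and is non-increasing on $[0,\frac12]$.

\begin{corollary}\label{cor-circle}
Let $G$ be a nontrivial compact connected abelian group with Haar probability measure $\mu$, and let $f_e:G\rightarrow[0,\infty)$ be Borel functions. If the cycles $C$ with $\sum_{e\in C}\mu(\{f_e>0\})\leq 2$ generate, then
$$\int_{G^V}\prod_{uv\in E}f_{uv}(x_v-x_u)\,dx\leq\int_{\T^V}\prod_{uv\in E}f^*_{uv}(x_v-x_u)\,dx.$$
\end{corollary}

Rearrangement on the circle goes back to Friedberg and Luttinger \cite{FL} and to Baernstein \cite{Ba}, and the triangle case for general $G$ is in Christ and Iliopoulou \cite{CI}. One question is left open here. When $d$ is not $p$-short, intervals in $C_p$ can have more than $N(d)$ solutions, but they might still be extremal. Theorem \ref{lev} says that they are when $\Gamma$ is a cycle. Our method does not decide this for general graphs. We also make no claim that (\ref{main-bound}) is attained when $d$ is not even.

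We end with the idea of the proof and its sources. One would like to eliminate the variables one at a time. This fails for sets: if $x_v-x_u$ takes $a$ values and $x_w-x_v$ takes $b$ values, then $x_w-x_u$ can take far more than $a+b-1$ values. We therefore replace $\Omega$ by a space of polynomials, with the number of values of a difference replaced by the degree in a direction. Degrees do satisfy the triangle inequality, and elimination becomes exact.

Passing to top degree forms is the polynomial method of \cite{ANR}. Related linear algebra was applied to Pollard's Theorem in \cite{CD}, and to images of product sets under linear maps in \cite{HKK}. In characteristic zero, the duality between powers of linear forms and directional degrees is well known \cite{dBR,AP}, and the corresponding graded algebras for lattice points of alcoved polytopes, which are the solution sets of interval systems, are studied in \cite{KMT}. Induction along group extensions was used for the Cauchy--Davenport Theorem in \cite{Ka}.

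\section{The Proof of Theorems \ref{thm-main}, \ref{thm-pgroup} and \ref{thm-t}}

We begin by counting the solutions of the model system.

\begin{lemma}\label{lem-model}
Let $d\in\Z^E$ be even. Then $|L(d)|=N(d)$. If, moreover, $n\geq 1$, $t\geq0$ and $\Gamma-n$ is connected, then a vector $(x_0,\ldots,x_{n-1})$ with $r$ extensions to $L(d)$ has $\max\{r-t,\,0\}$ extensions to $L(d^{(t)})$.
\end{lemma}

\begin{proof}
Since $d$ is even, every closed walk has even length. We prove the second statement first, and may assume that the vector satisfies the constraints of $\Gamma-n$. Any two neighbors of $n$ are joined by a path in $\Gamma-n$, so the numbers $x_u\pm d_{un}$, for $un\in E$, all have the same parity. Put
$$\alpha=\max_{un\in E}(x_u-d_{un}),\qquad \beta=\min_{un\in E}(x_u+d_{un}).$$
The possible values of $x_n$ are $\alpha,\,\alpha+2,\ldots,\beta$, so $r=\max\{\frac{\beta-\alpha}{2}+1,\,0\}$. Passing to $d^{(t)}$ lowers $\beta-\alpha$ by $2t$, as required.

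For the first statement, the cases $n=0$ and $\min d_e<0$ are clear, and it suffices to check that $|L(d)|$ satisfies (\ref{recursion}). Adding constraints along shortest paths gives $L(d)\subseteq L(\rho)$. Since $d_e-\rho_e$ is even and nonnegative for $e\in E$, the two sets are equal. The functions $\rho$, $\rho^{(1)}$ and $\rho_{n-1}$ are all even. For a vector in $L(\rho_{n-1})$, the triangle inequality gives $x_u-\rho_{un}\leq x_w+\rho_{wn}$ for all $u,\,w<n$. Thus it has $r\geq 1$ extensions to $L(\rho)$, and $r-1$ extensions to $L(\rho^{(1)})$. Summing gives $|L(\rho)|=|L(\rho^{(1)})|+|L(\rho_{n-1})|$.
\end{proof}

For the remaining lemmas, let $q$ be a prime and $F$ an algebraic closure of $\Z/q\Z$. Let $\varepsilon_0,\ldots,\varepsilon_n$ be the standard basis of $F^V$, and put
$$Y_k=\{y\in F^V\mid y_0+\ldots+y_k=0\mbox{ and }y_v=0\mbox{ for }v>k\}.$$
For a polynomial function $P$ on $Y_n$, let $\deg_{uv}P$ be the degree in $s$ of $P(y+s(\varepsilon_v-\varepsilon_u))$, regarded as a polynomial in $y$ and $s$. The zero polynomial has degree $-\infty$. Then
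\be\label{degrees}\deg_{uv}(PP')=\deg_{uv}P+\deg_{uv}P',\qquad \deg_{uw}P\leq\deg_{uv}P+\deg_{vw}P,\ee
where the inequality follows by setting $s'=s$ in $P(y+s(\varepsilon_v-\varepsilon_u)+s'(\varepsilon_w-\varepsilon_v))$. Define
$$\PP(d)=\{P\mid \deg_eP\leq d_e\mbox{ for all }e\in E\}.$$
The lower bound in the next lemma comes from growing cuts around a vertex, much as moats are grown in network design \cite{GW}.

\begin{lemma}\label{lem-poly}
For every $d\in\Z^E$, we have $\dim\PP(d)=N(d)$. In particular, $N(d)$ is independent of the numbering of $V$.
\end{lemma}

\begin{proof}
The cases $n=0$ and $\min d_e<0$ are clear. Otherwise, (\ref{degrees}) gives $\PP(d)=\PP(\rho)$. Restriction to $Y_{n-1}$ maps $\PP(\rho)$ into $\PP(\rho_{n-1})$, and its kernel consists of the multiples of $y_n$ in $\PP(\rho)$. Now $\deg_{uv}y_n$ equals $1$ if $n\in\{u,v\}$, and equals $0$ otherwise. So by (\ref{degrees}), the kernel is $y_n\PP(\rho^{(1)})$. Hence
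$$\dim\PP(d)\leq\dim\PP(\rho^{(1)})+\dim\PP(\rho_{n-1}),$$
and $\dim\PP(d)\leq N(d)$ follows by induction along (\ref{recursion}).

For the reverse inequality, let $\PP_k(d)$ be the space of restrictions to $Y_k$ of the members of $\PP(d)$. We show that
\be\label{restricted}\dim\PP_k(d)\geq N(\rho_k)\ee
for all connected graphs on $V$ with nonnegative lengths. The case $k=n$ is what we need. We use induction on $k$, and then on the sum of the values of $\rho_k$. For $k=0$, the constants suffice. Let $k\geq 1$. Restriction maps $\PP_k(d)$ onto $\PP_{k-1}(d)$, which has dimension at least $N(\rho_{k-1})$. By (\ref{recursion}), it remains to show that the kernel has dimension at least $N(\kappa)$, where $\kappa$ is obtained from $\rho_k$ by subtracting $1$ on the pairs containing $k$. We may assume $\rho_{uk}\geq1$ for all $u<k$, as otherwise $N(\kappa)=0$.

Let $Q$ be the set of vertices at distance $0$ from $k$, so that $Q\cap\{0,\ldots,k\}=\{k\}$. Define lengths $\sigma$ on the complete graph on $V$ by subtracting $1$ from $\rho$ on the pairs with exactly one vertex in $Q$. Then $\sigma$ is nonnegative, and it agrees with $\kappa$ on $\{0,\ldots,k\}$. By (\ref{degrees}), multiplication by $\sum_{w\in Q}y_w$ maps $\PP(\sigma)$ into $\PP(\rho)$. This linear form restricts to $y_k$ on $Y_k$. Thus our kernel contains $y_k\PP_k(\sigma)$.

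We claim that $\sigma$ and $\kappa$ define the same distances on $\{0,\ldots,k\}$. Take a walk in $V$ between two vertices of this set, allowing stationary steps of length $0$. Replacing each vertex of $Q$ by $k$ does not change its $\sigma$-length. Now suppose $a,\,w,\,b$ are consecutive vertices with $w>k$, so that $w\notin Q$. Then $\sigma_{ab}\leq\sigma_{aw}+\sigma_{wb}$. Indeed, this is trivial if $a=b$, and otherwise it is the triangle inequality for $\rho$, with $1$ subtracted from both sides when $k\in\{a,b\}$. So all vertices $w>k$ can be deleted without lengthening the walk, proving the claim.

The distances defined by $\kappa$ have smaller sum than $\rho_k$. The induction hypothesis therefore gives $\dim\PP_k(\sigma)\geq N(\kappa)$, and (\ref{restricted}) follows.
\end{proof}

Next, let $S=F[X_1,\ldots,X_n]$, let $X_0=0$, and put $\ell_{uv}=X_v-X_u$. For nonnegative $d$, define
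$$I(d)=(\ell_e^{\,d_e+1}\mid e\in E),\qquad R(d)=S/I(d).$$
The forms $\ell_e$ on the edges of a spanning tree are a basis of the linear forms, so $R(d)$ has finite dimension. The following lemma is the source of the constant $2p-2$. It is a statement of weak Lefschetz type (compare \cite{Cook}), and we give a direct proof.

\begin{lemma}\label{lem-cycle}
Suppose $0\leq d_e\leq q-1$ for all $e$, and let $C$ be a cycle of length at most $2q-2$. Then every monomial of degree $q$ in the forms $\ell_e$, for $e\in C$, is zero in $R(d)$.
\end{lemma}

\begin{proof}
For each $e\in C$, take $d_e$ variables, and let $B$ be the polynomial ring over $F$ in all of them, modulo their squares. Let $\eta_e$ be the sum of the variables belonging to $e$, and let $\eta=\sum_{e\in C}\eta_e$.

Consider a product $\xi_1\cdots\xi_q$ of distinct variables. Write $\eta=\alpha+\xi_q+\beta$, with $\alpha=\xi_1+\ldots+\xi_{q-1}$. Since $\beta$ is a sum of at most $q-2$ variables, $\beta^{q-1}=0$. Thus, modulo $\eta B$,
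$$(q-1)!\,\xi_1\cdots\xi_q=\xi_q\alpha^{q-1}\equiv\xi_q(-\xi_q-\beta)^{q-1}=\xi_q(-\beta)^{q-1}=0.$$
So every homogeneous element of degree $q$ lies in $\eta B$.

Let $H$ be the group of those permutations of the variables that preserve the set belonging to each edge. Its order $\prod d_e!$ is prime to $q$. Averaging over $H$ shows that every $H$-invariant homogeneous element of degree $q$ lies in $\eta B^H$. The products $\prod_e\eta_e^{m_e}/m_e!$, with $0\leq m_e\leq d_e$, are the orbit sums of monomials, and so form a basis of $B^H$. Hence the relations among the $\eta_e$ are generated by $\eta_e^{d_e+1}=0$, and $\eta_e\mapsto\chi_C(e)\ell_e$ defines a homomorphism $B^H\rightarrow R(d)$. It sends $\eta$ to $\sum\chi_C(e)\ell_e=0$, and the lemma follows.
\end{proof}

This allows us to use an exponential function in characteristic $q$. Let $M_t\subseteq S$ be the span of the monomials of degree less than $t$ in $X_n$.

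\begin{lemma}\label{lem-dual}
If $d$ is $q$-short, then $\dim R(d)=N(d)$. If, moreover, $n\geq1$ and $\Gamma-n$ is connected, then $\dim S/(I(d)+M_t)\leq N(d^{(t)})$ for all $t\geq 0$.
\end{lemma}

\begin{proof}
For $z\in F^E$, define
$$\Phi(z)=\prod_{e\in E}\ \sum_{j=0}^{d_e}\frac{(z_e\ell_e)^j}{j!}\in R(d).$$
Since $d_e<q$ and $\ell_e^{d_e+1}=0$, this is well defined and satisfies $\Phi(z+z')=\Phi(z)\Phi(z')$.

Let $C$ be a cycle of length at most $2q-2$, and let $s\in F$. For $0<j<q$, the part of $\Phi(s\chi_C)$ of degree $j$ is $(s\sum\chi_C(e)\ell_e)^j/j!=0$. The parts of degree at least $q$ vanish by Lemma \ref{lem-cycle}. Thus $\Phi(s\chi_C)=1$. The linear map
$$\partial:F^E\rightarrow Y_n,\qquad \partial z=\sum_{uv\in E}z_{uv}(\varepsilon_v-\varepsilon_u),$$
is onto, and its kernel is spanned by the incidence vectors of cycles. As $d$ is $q$-short, $\Phi$ equals $1$ on this kernel. Consequently, each linear functional $\varphi$ on $R(d)$ defines a polynomial function $P_\varphi$ on $Y_n$ by
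$$P_\varphi(\partial z)=\varphi(\Phi(z)).$$
Since $\Phi$ has degree at most $d_e$ in $z_e$, we have $P_\varphi\in\PP(d)$.

Fix a spanning tree $T$. Taking $z$ supported on $T$, we may use the $z_e$, for $e\in T$, as linear coordinates on $Y_n$. For $0\leq m_e\leq d_e$, the coefficient of $\prod_{e\in T}z_e^{m_e}$ in $P_\varphi$ is
\be\label{coefficient}\varphi\Big(\prod_{e\in T}\ell_e^{m_e}\Big)\Big/\prod_{e\in T}m_e!.\ee
These products of the $\ell_e$ span $R(d)$, so $\varphi\mapsto P_\varphi$ is injective.

It is also onto $\PP(d)$. Let $S$ act on polynomials on $Y_n$, with $X_v$ acting as the derivative in the direction $\varepsilon_v-\varepsilon_0$. Then $\ell_{uv}$ acts as the derivative in the direction $\varepsilon_v-\varepsilon_u$. Given $P\in\PP(d)$, the functional $\varphi(f)=(fP)(0)$ therefore vanishes on $I(d)$, and (\ref{coefficient}) shows that $P_\varphi=P$. Lemma \ref{lem-poly} now gives $\dim R(d)=N(d)$.

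If $\Gamma-n$ is connected, choose $T$ with only one edge $e_0$ at $n$. Then $z_{e_0}=y_n$, and the products in (\ref{coefficient}) with $m_{e_0}<t$ lie in $M_t$. So if $\varphi$ vanishes on the image of $M_t$, then $y_n^t$ divides $P_\varphi$, and $P_\varphi\in y_n^t\PP(d^{(t)})$ by (\ref{degrees}). Another application of Lemma \ref{lem-poly} finishes the proof.
\end{proof}

The last lemma is the standard comparison with top degree forms.

\begin{lemma}\label{lem-top}
For $e\in E$, let $f_e$ be a monic polynomial over $F$ of degree $d_e+1\geq 1$, and let $J=(f_e(\ell_e)\mid e\in E)$. Then $\dim S/(J+M_t)\leq\dim S/(I(d)+M_t)$ for all $t\geq0$. In particular, $\dim S/J\leq\dim R(d)$.
\end{lemma}

\begin{proof}
Let $W$ be a graded complement to the graded subspace $I(d)+M_t$. A homogeneous element of $I(d)$ is congruent modulo $J$ to a polynomial of smaller degree. Induction on the degree thus gives $S=W+M_t+J$. The last assertion is the case $t=0$.
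\end{proof}

We can now prove the three theorems.

\begin{proof}
\textbf{STEP 1: } We show how a system splits over a quotient of prime order. Let $d_e=|A_e|-1$, and suppose $\Omega$ contains some element $b$. The substitution $x_v\mapsto b_v^{-1}x_v$ replaces $A_{uv}$ by $b_v^{-1}A_{uv}b_u$, so we may assume $1\in A_e$ for all $e$. Since $\Gamma$ is connected, the coordinates of every solution lie in the subgroup $K$ generated by the $A_e$. If $K$ is trivial, then $d=0$ and $|\Omega|=1$.

Suppose instead that $\pi:K\rightarrow\Z/q\Z\subseteq F$ is a surjective homomorphism, with $q$ prime. For $a\in\pi(\Omega)\subseteq F^V$, put
$$A^a_{uv}=\{g\in A_{uv}\mid\pi(g)=a_v-a_u\},\qquad d^a_e=|A^a_e|-1,$$
and let $\Omega^a$ be the solution set for the sets $A^a_e$. Then $0\leq d^a_e\leq d_e$, and
\be\label{split-sets}|\Omega|=\sum_a|\Omega^a|.\ee
As $1\in A_e$ for all $e$ and $\pi$ is nontrivial, $\pi$ is nonconstant on some $A_e$. Hence $\sum_e d^a_e<\sum_e d_e$ for every $a$.

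Let $J$ be the ideal generated by the polynomials $\prod_{g\in A_e}(\ell_e-\pi(g))$. It is contained in each of the ideals
$$I_a=\big((\ell_{uv}-a_v+a_u)^{d^a_{uv}+1}\mid uv\in E\big).$$
Translation by $a$ identifies $S/I_a$ with $R(d^a)$. The radical of $I_a$ is the maximal ideal of the point $(a_1,\ldots,a_n)$, so the $I_a$ are pairwise comaximal. By the Chinese Remainder Theorem and Lemma \ref{lem-top},
\be\label{split-rings}\sum_a\dim R(d^a)\leq\dim S/J\leq\dim R(d).\ee

\medskip

\textbf{STEP 2: } We prove Theorem \ref{thm-main} by induction on $\sum d_e$. We may assume $\Omega\neq\emptyset$, and also $d\neq 0$, since $N(0)=1$. As $G\in\GG_p$, STEP 1 applies with some $q\geq p$. Each $d^a$ is $p$-short, and $d$ and all the $d^a$ are $q$-short. Using (\ref{split-sets}), the induction hypothesis, Lemma \ref{lem-dual} and (\ref{split-rings}), we find
$$|\Omega|\leq\sum_aN(d^a)=\sum_a\dim R(d^a)\leq\dim R(d)=N(d).$$
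The prime $q$ may change during the induction. This does no harm, because $N$ does not depend on $q$.

Now let $d$ be even, let $g\neq 1$, and let $A_e=\{g^j\mid j\in D_e\}$. Every non-identity element of $G$ has order at least $p\geq3$. This applies to $g$, and hence to $g^2$, so $j\mapsto g^j$ is injective on each $D_e$. Since $\Gamma$ is connected, it induces an injection $L(d)\rightarrow\Omega$. By Lemma \ref{lem-model} and (\ref{main-bound}), this is a bijection.

\medskip

\textbf{STEP 3: } We prove Theorem \ref{thm-pgroup}. In a finite $p$-group, STEP 1 always applies with $q=p$. So induction, using (\ref{split-sets}) and (\ref{split-rings}), gives
$$|\Omega|\leq\dim S/(\ell_e^{|A_e|}\mid e\in E)\leq\dim S/(\ell_e^{m(d_e+1)}\mid e\in E),$$
the first inequality holding for sets of any sizes. We have $\ell_{uv}^m=X_v^m-X_u^m$, and $S$ is free of rank $m^n$ over $F[X_1^m,\ldots,X_n^m]$. Thus the last dimension is $m^n\dim R(d)=m^nN(d)$. If $m<|G|$, then $G$ has a subgroup of order $pm$, which maps onto $C_p$. For even $d$, the preimages of the sets $D_e\pmod p$ give exactly $m^nN(d)$ solutions.

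\medskip

\textbf{STEP 4: } We prove Theorem \ref{thm-t}. Take $q=p$, and let $J$ be generated by the polynomials $\prod_{a\in A_e}(\ell_e-a)$. Evaluation maps $S/J$ onto the space of all functions $\Omega\rightarrow F$. When $x_0,\ldots,x_{n-1}$ are fixed, a member of $M_t$ becomes a polynomial of degree less than $t$ in $x_n$. So the image of $M_t$ has dimension at most $\sum_{i\leq t}|\Omega_i|$. By Lemmas \ref{lem-top} and \ref{lem-dual},
$$\sum_{i>t}|\Omega_i|=|\Omega|-\sum_{i=1}^{t}|\Omega_i|\leq\dim S/(J+M_t)\leq N(d^{(t)}).$$
For even $d$ and $A_e=D_e\pmod p$, reduction is a bijection $L(d)\rightarrow\Omega$ by STEP 2. Because $\Gamma-n$ is connected, reduction is also injective on the truncations $(x_0,\ldots,x_{n-1})$ of members of $L(d)$. It therefore preserves the numbers of extensions, and Lemma \ref{lem-model} gives equality in (\ref{t-bound}).
\end{proof}

\section{The Proof of Corollaries \ref{cor-inverse} and \ref{cor-circle}}

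For the first corollary, we use the description of equality in Pollard's Theorem due to Nazarewicz, O'Brien, O'Neill and Staples \cite{NOOS}.

\begin{theirtheorem}\label{noos}
If $t\geq 2$ and equality holds in Theorem \ref{pollard}, then one of the following holds:

(i) $\min\{|A|,\,|B|\}=t$;

(ii) $|A|+|B|\geq p+t$;

(iii) $|A|=|B|=t+1$ and $B$ is a translate of $-A$;

(iv) $A$ and $B$ are arithmetic progressions with the same difference.
\end{theirtheorem}

\begin{proof}[Proof of Corollary \ref{cor-inverse}]
The hypotheses give $2\leq d_e\leq p-3$, and show that $d=\rho$ is even and $p$-short. The listed sets give equality by Theorem \ref{thm-main}, after translating each $x_v$ by $c_v$.

Conversely, suppose $|\Omega|=N(d)$. Theorem \ref{thm-t} with $t=1$, together with (\ref{recursion}), gives $|\Omega_1|\geq N(\rho_{n-1})$. Thus the system on $\Gamma-n$ also attains (\ref{main-bound}). The numbering of the vertices is arbitrary, so by repeating this we see that every triangle attains (\ref{main-bound}).

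Fix $u<v<w$, and let $A=A_{uv}$, $B=A_{vw}$ and $C=A_{uw}$ have sizes $a$, $b$ and $c$. The integer $t=(a+b-c+1)/2$ satisfies $2\leq t<\min\{a,b\}$ and $a+b-t\leq p-1$. By (\ref{triangle}) and Theorem \ref{pollard},
$$(a-t)(b-t)=\sum_{x\in C}(r_{A,B}(x)-t)\leq\sum_{i>t}|A\pp{i}B|\leq(a-t)(b-t).$$
Hence $C\subseteq A\pp{t}B$, and (iii) or (iv) of Theorem \ref{noos} holds. In case (iii), we have $c=3$, so $|A\cap(A+x)|\geq|A|-1$ for some $x\neq 0$. Then $A$ is a progression with difference $x$, and (iv) holds as well.

After an affine change, $A=[0,a-1]$ and $B=[0,b-1]$. A residue with two lifts to $[0,a+b-2]$ has at most $a+b-p<t$ representations. Thus $A\pp{t}B=[t-1,\,a+b-t-1]$. This set has $c$ elements, and so it equals $C$.

We have shown that the three sets on any triangle are progressions with a common difference, and that their means satisfy $c_{uw}=c_{uv}+c_{vw}$. A progression in $C_p$ with between $2$ and $p-2$ terms determines its difference up to sign. So a single difference $2g$ serves for all edges, and we may take $c_0=0$ and $c_v=c_{0v}$.
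\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-circle}]
Writing each $f_e$ as the integral of the indicators of its level sets, we may assume $f_e$ is the indicator of a set $U_e$ of measure $\alpha_e>0$. Changing one $U_e$ on a set of measure $\delta$ changes the left side by at most $\delta$.

Trigonometric polynomials are dense in $L^1(G)$, and the dual of $G$ is torsion-free. Hence the sets $U_e$ can be approximated in measure by preimages of finite unions of boxes $W_e\subseteq\T^r$ under one continuous surjective homomorphism $G\rightarrow\T^r$, with $r\geq 1$. We may arrange that $W_e$ has measure less than $\alpha_e$. It thus suffices to bound the measure $\lambda$ of
$$\{x\in(\T^r)^V\mid x_v-x_u\in W_{uv}\mbox{ for all }uv\in E\}.$$

For a large prime $p$, let $k=\lfloor p^{1/r}\rfloor$, and define $\psi:C_p\rightarrow\T^r$ by $\psi(x)=\frac{x}{p}(1,k,\ldots,k^{r-1})$. A fixed nontrivial character of $\T^r$ is nontrivial on $\psi(C_p)$ once $p$ is large, so these subgroups equidistribute. All the sets involved have boundaries of measure zero. Hence the system with sets $\psi^{-1}(W_e)$ has $(\lambda+o(1))p^n$ solutions. Also, for large $p$, each $\psi^{-1}(W_e)$ can be enlarged to a set $A_e$ whose size $2h_e+1$ is the largest odd integer not exceeding $\alpha_ep$.

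The lengths $d_e=2h_e$ are even and $p$-short. By Theorem \ref{thm-main}, the system for the sets $A_e$ has no more solutions than the one for the intervals $[-h_e,h_e]\subseteq C_p$. The latter number, divided by $p^n$, tends to the integral over $\T^V$ in the statement.
\end{proof}

\end{document}
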